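\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\va}{\mathrm{A}}
\newcommand{\vb}{\mathrm{B}}
\newcommand{\rank}{\mathrm{rk}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Universal Linearly-Coupled Fountain Codes\\ of Constant Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In network-coded multiple access (NCMA), the sink obtains in each
timeslot some linear combinations of the packets sent by $L$ users.
Yang, Liew, You and Chen introduced linearly-coupled (LC) fountain codes
and a batched belief propagation (BP) decoder for this channel. For two
and three users, they found numerically that degree distributions tuned
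to the channel give rates near the capacity region. We prove that the
same decoder achieves the entire capacity region, for any number of
users, with one encoder that knows nothing about the channel. Each coded
packet is the sum of three precoded packets, drawn from a window whose
position is common to all users. For every sequence of transfer
matrices, all messages are recovered with high probability once the
cut-set bounds hold with a margin of $1+K^{-1/10}$, where $K$ is the
smallest message size. The number of packet operations per packet does
not grow as the overhead vanishes. We also prove that, for some two-user
channels, the original degree-distribution optimization stays bounded
away from a segment of the boundary of the capacity region.
\end{abstract}

\section{Introduction}

Suppose that $L$ users send messages to one sink over a shared wireless
channel, each transmitting one packet per timeslot. With physical-layer
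network coding \cite{Zhang06,Nazer11}, the sink can often extract linear
combinations of the colliding packets even when it cannot extract the
packets themselves. \emph{Network-coded multiple access (NCMA)}
\cite{Lu14} collects these combinations over many timeslots and solves
for the messages.

Solving by Gaussian elimination takes cubic time. Yang, Liew, You and
Chen \cite{YLYC} therefore let each user apply an LT code \cite{Luby02},
and called the result a \emph{linearly-coupled (LC) fountain code}. Their
main theorems \cite[Theorems 11 and 15]{YLYC} give a condition on the
degree distributions under which a \emph{batched BP decoder} recovers a
prescribed fraction of every message. In this paper we ask whether that
decoder can reach the capacity region exactly, and whether it can do so
when the users do not know the channel.

\subsection{Linearly-Coupled Fountain Codes with Two Users}

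Let users $\va$ and $\vb$ transmit $v_\va$ and $v_\vb$. Over the binary
field the sink obtains $v_\va$, $v_\vb$, both, only $v_\va+v_\vb$, or
nothing. In \cite{YLYC} the degree distributions are chosen by a
non-convex optimization whose input is the frequency of these outcomes.
The reported sum rates are about $95\%$ to $99\%$ of the upper bound.

Three issues remain. First, near-optimality is a numerical observation.
Second, the design depends on the channel, whereas a fountain code is
meant to be used without knowing it. Third, some channels are not served
at all. If the sink always obtains just $v_\va+v_\vb$, no output packet
has degree one and BP decoding never starts, although every rate pair
with $R_\va+R_\vb<1$ is achievable.

\subsection{Paper Contributions}

We keep the decoder of \cite{YLYC} and change the encoder. The precode is
a chain of cycle codes of a cubic graph, and its equations take part in
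BP decoding. Every coded packet is a sum of $d$ precoded packets, for a
fixed $d\geq3$. These are drawn from a window of the chain, and in each
timeslot all users take their windows at the same position. We call the
result a \emph{windowed LC fountain code}.

Let $K_s$ be the number of input packets of user $s$, and let $\rho(S)$
be the total rank received from a set $S$ of users. No code can be
reliable unless $\rho(S)\geq\sum_{s\in S}K_s$ for all $S$. Our main
result (Theorem~\ref{the:main}) is that
\[
  \rho(S)\geq(1+\epsilon)\sum_{s\in S}K_s\quad\text{for all }S
\]
suffices for batched BP decoding. It improves on \cite{YLYC} in the
following ways.
\begin{enumerate}
\item The whole capacity region is achieved, for every number of users
and every base field.
\item One encoder serves all channels. The transfer matrices may form an
arbitrary sequence, with no limiting distribution.
\item All input packets are recovered, and for fixed $L$ the overhead
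$\epsilon$ can be as small as $K^{-1/10}$, where $K=\min_sK_s$.
\item For $d=3$, a coded packet costs two additions, and precoding and
decoding cost $O(1)$ and $O(L)$ packet operations per input packet. These
bounds do not depend on $\epsilon$.
\end{enumerate}
The gain in rate is strict. Proposition~\ref{prop:gap} shows that the
condition of \cite{YLYC} can miss a segment of the boundary of the
capacity region, however the degree distributions are chosen.

\subsection{Other Related Works}

The windows are an instance of spatial coupling \cite{KRU11}, which Aref
and Urbanke \cite{AU11} applied to LT codes. The closest single-user work
is by Sakata, Kasai and Sakaniwa \cite{SKS14}. They proved that coupled
precoded rateless codes of bounded degree achieve the capacity of the
erasure channel, in the sense that density evolution converges to zero.
We take from them the choice of a $(2,3)$-regular precode with output
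degree three, and our inequality \eqref{eq:area} is the counterpart of
their potential estimate for these degrees. Kasai \cite{Kasai26} recently
proved that coupled MacKay--Neal codes of fixed degrees achieve capacity,
with vanishing bit error, on single-user binary symmetric memoryless
channels. Raptor codes \cite{Shok06} have vanishing block error, at a
cost of order $\log(1/\epsilon)$ per packet. Even for $L=1$, we know of
no earlier proof that a fountain code can combine constant cost,
polynomially small overhead and vanishing block error.

The closest multi-user works concern fixed-rate LDPC codes on the
two-user adder channel with erasures. Kudekar and Kasai \cite{KK11}
observed numerically that coupled codes approach the Shannon threshold as
their degrees grow. Yedla, Jian, Nguyen and Pfister \cite{YJNP12} proved
threshold saturation for that system, as a case of a theorem on vector
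recursions. Our Lemma~\ref{lem:sat} is a variant of their argument, which
shifts a monotone profile. These works analyze density evolution for a
fixed memoryless channel.

Two further ingredients are needed here. The first is that the local
information function of \cite{YLYC} is the gradient of an averaged rank
function, so that the cut-set bounds control the potential for any number
of users. The second is a direct finite-length argument, which replaces
density evolution and allows the coupling parameters to grow with $K$.
The precode is analyzed by the method of Janson and Luczak
\cite{JL07,Janson09}.

\section{Problem Formulation}

\subsection{NCMA with Arbitrary Transfer Matrices}

Let $\Theta=\{1,\ldots,L\}$. A packet is a column vector in $\ff^T$,
where $\ff$ is a finite extension of the base field $\ff_q$. A
\emph{packet operation} adds an $\ff_q$-multiple of one packet to
another. User $s$ has $K_s$ input packets. Write $K=\min_sK_s$ and
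$K(S)=\sum_{s\in S}K_s$.

In timeslot $t$ the users transmit packets $v_1,\ldots,v_L$, and the sink
obtains the \emph{batch} $[v_1,\ldots,v_L]H_t$. The \emph{transfer
matrix} $H_t$ is a matrix over $\ff_q$ with $L$ rows and linearly
independent columns, possibly none. The sequence $H_1,\ldots,H_N$ is
arbitrary, but it is fixed independently of the random choices that
define the code. The sink knows these choices and the transfer matrices.
The users know neither the transfer matrices nor $N$.

\subsection{Performance Bounds}

Let $H^S$ consist of the rows of $H$ indexed by $S\subset\Theta$, and put
\[
  \rho(S)=\sum_{t=1}^N\rank(H_t^S).
\]
Given the messages of the users outside $S$, the observation of the sink
takes at most $|\ff|^{T\rho(S)}$ values. Hence, for independent uniform
messages, every code has error probability at least $1/2$ unless
\begin{equation}\label{eq:cut}
  \rho(S)\geq K(S),\quad\forall S\subset\Theta.
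\end{equation}
If the empirical distribution of the transfer matrices converges to $g$,
the rates $R_s=K_s/N$ must therefore satisfy, in the limit,
\begin{equation}\label{eq:region}
  \sum_{s\in S}R_s\leq\sum_Hg(H)\rank(H^S),\quad\forall S\subset\Theta.
\end{equation}
This is the capacity region used as the benchmark in \cite{YLYC}.

\section{LC-2 Fountain Codes}

We first show that the loss of the original design is not an artifact of
numerical optimization. The later sections do not depend on this one.

\subsection{Parameters}

Take two users $\va,\vb$ and $q=2$. Let $\alpha_\va$, $\alpha_\vb$ and
$\alpha_{\va+\vb}$ be the fractions of output packets of the forms
$v_\va$, $v_\vb$ and $v_\va+v_\vb$, and measure rates per output packet.
Then \eqref{eq:region} reads $R_s\leq\alpha_s+\alpha_{\va+\vb}$ and
$R_\va+R_\vb\leq1$.

Let $\Psi_s(x)=\sum_{i\geq1}\Psi_s[i]x^i$ be the degree distribution of
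user $s$, let $s'$ be the other user, and put $\ell(x)=-\ln(1-x)$. For
$0<z_s<1$, the condition of \cite[Theorems 3 and 15]{YLYC} certifies the
rates $R_s=z_sC_s$ when a continuous nondecreasing curve joins $(0,0)$ to
$(z_\va,z_\vb)$ and each of its points $(x_\va,x_\vb)$ satisfies
\begin{equation}\label{eq:old}
  \bigl(\alpha_s+\alpha_{\va+\vb}\Psi_{s'}(x_{s'})\bigr)\Psi_s'(x)
  \geq C_s\ell(x),\quad\forall x\in[0,x_s],\ s\in\{\va,\vb\}.
\end{equation}

\subsection{Achievable Rates}

\begin{proposition}\label{prop:gap}
Let $\alpha_s>0$ and $r_s>2\alpha_s$ for $s\in\{\va,\vb\}$. There is
$\Delta>0$ such that, for all degree distributions and all $z_\va,z_\vb$,
every pair certified by \eqref{eq:old} with $R_\va\geq r_\va$ and
$R_\vb\geq r_\vb$ satisfies $R_\va+R_\vb\leq1-\Delta$.
\end{proposition}

\begin{IEEEproof}
Choose $\theta\in(0,1/2]$ such that
$\sigma_s:=\alpha_s+\alpha_{\va+\vb}\theta<r_s/2$ for both users, and put
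$\omega_s=\alpha_s\theta(1/\sigma_s-2/r_s)>0$. Every degree distribution
satisfies $\Psi(x)\leq x$ on $[0,1]$ and
$\Psi'(x)\leq\min\{1,\Psi[1]+2x\}$ on $[0,1/2]$.

Consider the first point of the curve at which some user $r$ has
$x_r=\min\{\theta,z_r\}$. The other coordinate is at most $\theta$, so
\eqref{eq:old} gives $\sigma_r\Psi_r'(x_r)\geq C_rx_r$. If $x_r=z_r$,
this yields $R_r\leq\sigma_r$, which is false. Thus $x_r=\theta$ and
$\sigma_r(\Psi_r[1]+2\theta)\geq C_r\theta$. Since $C_r\geq r_r$, we get
$\alpha_r\Psi_r[1]\geq C_r\omega_r$.

Extend the curve continuously and monotonically to $(1,1)$, and write
$G_s=\alpha_s+\alpha_{\va+\vb}\Psi_{s'}(x_{s'})$. Both $G_s$ and
$\Psi_s'(x_s)$ are nondecreasing along it. Hence, along the whole curve,
\[
  G_s\Psi_s'(x_s)\geq C_s\min\{\ell(x_s),\ell(z_s)\},\qquad
  G_r\Psi_r'(x_r)\geq C_r\omega_r .
\]
The form $\sum_sG_s\Psi_s'(x_s)\,dx_s$ is the differential of
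$\alpha_\va\Psi_\va+\alpha_\vb\Psi_\vb+\alpha_{\va+\vb}\Psi_\va\Psi_\vb$,
so its integral is $1$. Also
$\int_0^1\min\{\ell(x),\ell(z)\}\,dx=z$ and
$\int_0^1(\omega-\ell(x))_+\,dx=\omega-1+e^{-\omega}$. Therefore
$1\geq R_\va+R_\vb+C_r(\omega_r-1+e^{-\omega_r})$, and we may take
$\Delta=\min_sr_s(\omega_s-1+e^{-\omega_s})$.
\end{IEEEproof}

If $\alpha_\va,\alpha_\vb>0$ and $\alpha_{\va+\vb}>1/2$, the conditions
$R_\va+R_\vb=1$, $R_\va>2\alpha_\va$ and $R_\vb>2\alpha_\vb$ define a
nonempty segment of the boundary of the capacity region. By the
proposition, no point of it is a limit of certified pairs. This applies
to the last four channels in \cite[Table I]{YLYC}.

\section{General Windowed LC Fountain Codes}

\subsection{Encoding}

Fix $d\geq3$ and $0<\epsilon\leq1/10$. Define
\[
  \eta=\frac{\epsilon}{10},\quad \delta=\frac{\eta}{dL},\quad
  w=\left\lceil\frac1\delta\right\rceil,\quad
  m=\left\lceil\frac w\eta\right\rceil,\quad m'=m+w-1,\quad
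  n_s=3\left\lceil\frac{K_s}{(1-\eta)m}\right\rceil .
\]
We assume throughout that $K\geq c_1L^4\epsilon^{-8}$, where $c_1$ is a
large constant depending only on $d$. Then $m\leq2dL/\eta^2$ and
$m\leq\eta K$, and
\begin{equation}\label{eq:par}
  m'\leq(1+\eta)m,\quad \frac{mn_s}{3}\leq\frac{K_s}{(1-\eta)^2},\quad
  n_s\geq\frac{\eta^2K}{dL},\quad \delta n_s\geq2,\quad \eta n_s\geq16 .
\end{equation}

\emph{The graph.} Write $n=n_s$. The \emph{configuration model} takes
$\nu=2n/3$ vertices with three half-edges each and pairs the half-edges
uniformly at random, giving a cubic multigraph with $n$ edges. Loops and
double edges count as cycles. For $k\leq\nu$, the expected number of
cycles of length $k$ is
\begin{equation}\label{eq:cycles}
  \frac1{2k}\prod_{i=0}^{k-1}\frac{6(\nu-i)}{3\nu-2i-1}\leq0.6\cdot2^k,
\end{equation}
because the first factor in the product is at most $2.4$ and the others
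are at most $2$. Let $h_s=\lfloor\log_2(\eta n/8)\rfloor$. By Markov's
inequality, with probability at least $1/2$ there are at most $\eta n/3$
cycles of length at most $h_s$. User $s$ draws a graph $G_s$ from the
model conditioned on this event. The conditioning at most doubles the
probability of any event. Choosing one edge from each of these short
cycles gives a set $Z_s$ of at most $\eta n/3$ edges. This is done once,
when the code is designed.

\emph{The precode.} User $s$ has $m$ \emph{blocks}
$(s,1),\ldots,(s,m)$, each a copy of $G_s$ with an arbitrary orientation.
Every edge holds a packet. The edges of $Z_s$ hold zero, and at every
vertex the incoming packets have the same sum as the outgoing packets.

To encode, fix a maximal spanning forest of $G_s-Z_s$. At least
$(1-\eta)n_s/3$ edges of $G_s-Z_s$ lie outside it. Over the $m$ blocks,
these edges hold the $K_s$ input packets, padded with zeros. The forest
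edges are then computed from the leaves to the roots. The equation at a
root holds because the equations of a component sum to zero. For integers
$i\notin[1,m]$, we let $(s,i)$ be a \emph{dummy block}, all of whose
packets are zero.

\emph{The coded packets.} Timeslot $t$ has a position $J_t$, uniform on
$\{1,\ldots,m'\}$ and common to all users. The coded packet $v_s$ of this
timeslot has $d$ \emph{ports}. Each port chooses $i$ uniformly from
$\{J_t-w+1,\ldots,J_t\}$, and then a uniform edge of block $(s,i)$. The
packet $v_s$ is the sum of the packets on these $d$ edges. All choices
are independent. The positions are part of the code, like the seeds of an
LT code, and do not depend on the messages.

\subsection{Batched BP Decoding}

The edges of $Z_s$ and of the dummy blocks are \emph{recovered} from the
start. Given a set of \emph{flagged} ports, call a port of $v_s$
\emph{active} if
\begin{itemize}
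\item the other $d-1$ ports of $v_s$ are flagged, and
\item $v_s$ is determined by its batch together with those $v_r$,
$r\neq s$, of the same timeslot whose ports are all flagged.
\end{itemize}
Activity of a port does not depend on its own flag, and is preserved when
more ports are flagged. The decoder flags the ports whose edges it has
recovered, and applies two rules for as long as it can.
\begin{enumerate}
\item If exactly one half-edge at a vertex belongs to an unrecovered
edge, recover that edge.
\item If a port is active, recover its edge.
\end{enumerate}
The final state does not depend on the order. These are the operations of
the BP-GE decoder of \cite[Section V-A]{YLYC}, with each vertex equation
treated as a clean output packet of value zero.

By \eqref{eq:par}, user $s$ has at most $4K_s$ edges. So precoding takes
$O(K_s)$ packet operations, and a coded packet takes $d-1$ additions.
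Each edge is recovered once, with $O(dL)$ packet operations, so decoding
takes $O(dLK(\Theta))$ packet operations. To find the active ports, the
decoder eliminates on each nonempty transfer matrix at most $L+1$ times.
This adds $O(L^4+dL)$ scalar operations per nonempty batch. None of these
bounds involves $\epsilon$.

\subsection{Local Information Function and Rank}

Suppose that in a batch with transfer matrix $H$, the packets of the
users in $U\ni s$ are unknown and the others are known. Then $v_s$ is
determined exactly when the unit vector at $s$ lies in the column space
of $H^U$, that is, when
\begin{equation}\label{eq:lif}
  \rank(H^U)-\rank(H^{U\setminus\{s\}})=1 .
\end{equation}
This expresses the local information function of \cite{YLYC} through
ranks.

Put $u(x)=1-(1-x)^d$. For $y\in[0,1]^L$, let $S(y)$ be the random set
that contains each $s$ independently with probability $u(y_s)$, and
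define
\[
  F(y)=\E\,\rho(S(y)).
\]
A \emph{profile} is an array $x=(x_{s,i})\in[0,1]^{\Theta\times\mathbb Z}$.
Its window averages $\bar x_j\in[0,1]^L$ are
$\bar x_{s,j}=\frac1w\sum_{i=j-w+1}^jx_{s,i}$. Define
\[
  \Lambda_{s,i}(x)=\frac1{n_sm'w}\sum_{j=i}^{i+w-1}\partial_sF(\bar x_j).
\]
From now on, $b=(s,i)$ denotes a block that is not a dummy block.

\begin{lemma}\label{lem:grad}
\begin{enumerate}
\item[i)] $\partial_sF$ is nonnegative and nonincreasing in every
coordinate, and $\partial_sF(0)=d\rho(\{s\})$.
\item[ii)] Let $x$ vanish on the dummy blocks. Suppose that, given their
blocks, the ports are flagged independently, with probability $1-x_{r,k}$
for a port into $(r,k)$. Then the expected number of active ports into
$b$ is $n_s\Lambda_b(x)$.
\item[iii)] If $x$ and $\xi$ vanish on the dummy blocks and
$1-x\geq(1-\delta)(1-\xi)$ entrywise, then
$\Lambda_b(x)\geq(1-\eta)\Lambda_b(\xi)$.
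\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Differentiating gives
\[
  \partial_sF(y)=d(1-y_s)^{d-1}\sum_{t=1}^N
  \E\Bigl[\rank\bigl(H_t^{S(y)\cup\{s\}}\bigr)
  -\rank\bigl(H_t^{S(y)\setminus\{s\}}\bigr)\Bigr].
\]
The rank difference can only decrease when $S(y)$ grows, which proves i).

Given $J_t=j$, each port of $v_r$ is flagged independently with
probability $1-\bar x_{r,j}$. So the set of users with an unflagged port
has the law of $S(\bar x_j)$. A given port of $v_s$ enters $b$ with
probability $1/w$ if $i\leq j\leq i+w-1$. Using \eqref{eq:lif} and summing
over $t$, $j$ and the $d$ ports proves ii).

For iii), flag the ports according to $\xi$ and then remove each flag
independently with probability $\delta$. An active port stays active with
probability at least $(1-\delta)^{dL}\geq1-\eta$. Flagging according to
$x$ dominates the thinned flags.
\end{IEEEproof}

\subsection{Analysis of Decoding}

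\begin{theorem}\label{the:main}
For each $d\geq3$ there are constants $c_1,c_2,c_3>0$ with the following
property. Let $L\geq1$, $0<\epsilon\leq1/10$ and
$K\geq c_1L^4\epsilon^{-8}$. Put $\kappa=0.47d-1$ and
\[
  P_1=c_2L^2\epsilon^{-3}\exp\Bigl(-\frac{c_3\epsilon^8K}{L^4}\Bigr),\qquad
  P_2=c_2L^2\epsilon^{-2}\Bigl(\frac{L}{\epsilon^3K}\Bigr)^{\kappa}.
\]
For every $N$ and every sequence $H_1,\ldots,H_N$ such that
\begin{equation}\label{eq:hyp}
  \rho(S)\geq(1+\epsilon)K(S),\quad\forall S\subset\Theta,
\end{equation}
the batched BP decoder of the windowed LC fountain code
\begin{enumerate}
\item[i)] recovers at least $(1-\epsilon)K_s$ input packets of every user
$s$, with probability at least $1-P_1$;
\item[ii)] recovers all input packets of all users, with probability at
least $1-P_1-P_2$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:hyp} matches the necessary condition \eqref{eq:cut}
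up to the factor $1+\epsilon$. For fixed $\epsilon$ and $L$, part i) has
the same form as \cite[Theorem 11]{YLYC}, with an exponentially small
failure probability. We give two consequences before the proof.

\begin{corollary}\label{cor:cap}
Fix $L$ and $d\geq3$, and take $\epsilon=K^{-1/10}$. Under
\eqref{eq:hyp}, all input packets are recovered except with probability
$O(K^{0.9-0.329d})$, which is $O(K^{-0.087})$ for $d=3$. In particular,
for every $g$, the same encoders achieve every tuple of positive rates
that satisfies \eqref{eq:region} strictly for all nonempty $S$.
\end{corollary}

\begin{IEEEproof}
$P_1$ decays faster than any power of $K$, and
$P_2=O(K^{0.2-0.7\kappa})$. For the last claim, $\rho(S)/N$ converges to
the right side of \eqref{eq:region}, so \eqref{eq:hyp} holds for large
$N$.
\end{IEEEproof}

Next let each user send $M$ packets per timeslot. Then $H_t$ has $LM$
rows, and $H_t^S$ denotes all the rows that belong to users in $S$. The
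case $L=1$ is the channel of batched sparse codes \cite{YY14}, whose
degree distributions depend on the distribution of the ranks.

\begin{corollary}
Fix $L$, $M$ and $0<\epsilon\leq1/10$, and let $M$ divide every $K_s$.
There is a channel-independent code of output degree three such that,
whenever $\rho(S)\geq(1+2\epsilon)K(S)$ for all $S$, batched BP decoding
recovers all input packets with probability tending to one as
$K\to\infty$.
\end{corollary}

\begin{IEEEproof}
Split user $s$ into $M$ virtual users with $K_s/M$ input packets each. In
each timeslot, assign them to the rows of user $s$ by an independent
uniform permutation. Let a nonempty set $V$ of virtual users contain
$j_s$ parts of user $s$, and number the users so that
$j_1\geq\cdots\geq j_L\geq j_{L+1}=0$. Choose a basis among the rows of
$H_t$ greedily, in this order of the users. Let $Y_t$ be the number of
basis rows assigned to $V$. The rank received from $V$ is at least
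$\sum_tY_t$, and
\[
  \E\sum_tY_t=\sum_s\frac{j_s-j_{s+1}}{M}\,\rho(\{1,\ldots,s\})
  \geq(1+2\epsilon)\sum_s\frac{j_sK_s}{M}.
\]
The $Y_t$ are independent and lie in $[0,LM]$. By the Chernoff bound and
a union bound over $V$, the virtual users satisfy \eqref{eq:hyp} with
probability tending to one. Condition on the permutations and apply
Theorem~\ref{the:main} with $LM$ users.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{the:main}}

For $\lambda\geq0$ define
\begin{equation}\label{eq:f}
  f(\lambda)=p^2(2-p),\qquad\text{where } p=\max\{2-e^\lambda,0\}.
\end{equation}
This function decreases strictly from $1$ to $0$ on $[0,\ln2]$ and
vanishes afterwards. Let $\varphi:[0,1]\to[0,\ln2]$ be its inverse on
that interval. Since $1-p^2(2-p)=(1-p)(1+p(1-p))$, we have
\begin{equation}\label{eq:flow}
  1-f(\lambda)\geq\min\{\lambda,1\}.
\end{equation}
For a set $W$ of edges of a graph $G$, let $\cl(W)$ be the set of edges
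recovered from $W$ by the first decoding rule, including $W$ itself. Its
complement is the $2$-core of $G-W$.

We use two lemmas. The first is proved in the appendix, and the second in
the next subsection.

\begin{lemma}\label{lem:core}
Let $G$ be drawn from the cubic configuration model with $n$ edges. Let
$W$ contain each edge independently with probability $1-e^{-\lambda}$.
For $0<\zeta\leq1$, with probability at least $1-6e^{-n\zeta^2}$,
\[
  |\cl(W)|\geq\bigl(1-f(\lambda)-8\zeta^{2/3}\bigr)n .
\]
\end{lemma}

\begin{lemma}\label{lem:sat}
Assume \eqref{eq:hyp}. Let $\xi$ be a profile that vanishes on the dummy
blocks and satisfies
\begin{equation}\label{eq:stuck}
  (1-\eta)^2\Lambda_b(\xi)\leq\varphi(\xi_b)+\eta
  \quad\text{whenever }\xi_b>0 .
\end{equation}
Then $\xi=0$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{the:main}]
We construct a deterministic schedule of decoding targets, and then show
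that the decoder keeps up with it.

\emph{1) The schedule.} Each block $b=(s,i)$ has a number $a_b$,
initially zero, which determines
\[
  \lambda_b=(1-\eta)a_b,\qquad
  k_b=\bigl\lceil(1-\delta)(1-f(\lambda_b))n_s\bigr\rceil,\qquad
  x_b=1-k_b/n_s .
\]
Set $x=0$ on the dummy blocks. As long as some block satisfies
\begin{equation}\label{eq:step}
  \min\{\Lambda_b(x),d/3\}\geq a_b+\eta,
\end{equation}
choose the first such block and replace $a_b$ by the left side of
\eqref{eq:step}. We call this a \emph{step on $b$}. There are at most
$Lmd/(3\eta)$ steps.

Consider the final state. Let $\xi_b=f(\lambda_b)$, and let $\xi=0$ on
the dummy blocks. Lemma~\ref{lem:grad} iii) gives
$\Lambda_b(x)\geq(1-\eta)\Lambda_b(\xi)$. If $\xi_b>0$, then
$\lambda_b=\varphi(\xi_b)<\ln2$, so $a_b+\eta<1\leq d/3$. Since
\eqref{eq:step} fails, $\Lambda_b(x)<a_b+\eta$. This implies
\eqref{eq:stuck}, and so $\xi=0$ by Lemma~\ref{lem:sat}. Now
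\eqref{eq:par} and \eqref{eq:hyp} give, for every $b$,
\[
  \Lambda_b(x)\geq(1-\eta)\frac{d\rho(\{s\})}{n_sm'}
  \geq\frac d3(1+\epsilon)(1-\eta)^4\geq\frac d3 .
\]
Thus $a_b>d/3-\eta$, and the final state satisfies
\begin{equation}\label{eq:final}
  k_b\geq(1-\delta)n_s,\qquad\lambda_b\geq0.98\,d/3 .
\end{equation}

\emph{2) An auxiliary process.} Reveal the graphs, the positions and the
block of every port, but keep the edges of the ports hidden. We run a
process along the schedule. For each block it keeps a set $D_b$ of
exactly $k_b$ edges and a set $W_b$ of \emph{marked} edges, both
initially empty. It also keeps its own flags, and activity now refers to
these flags. Initially only the ports into dummy blocks are flagged, and
no port is \emph{used}.

Suppose that a step raises $a_b$ from $a$ to $a'$, and $k_b$ from $k$ to
$k'$. Write $n=n_s$ and $\mu=(n-k)(a'-a)$. The process does the
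following.
\begin{enumerate}
\item[a)] Call a port into $b$ a \emph{pivot} if it is unflagged and
active, and was not active at the beginning of the previous step on $b$.
The last condition is void in the first step on $b$. Let $Q$ be the
number of pivots. Reveal their edges and declare these ports used.
\item[b)] Draw an independent Poisson variable $Q'$ of mean
$(1-\eta)\mu$. List the edges of the pivots in a fixed order of the
ports, and continue the list with independent uniform edges outside
$D_b$. Mark the first $Q'$ entries. Also mark each edge of $D_b$
independently with probability $1-e^{-(1-\eta)(a'-a)}$.
\item[c)] Say that the step \emph{fails} if $Q'>Q$ or $|\cl(W_b)|<k'$.
Enlarge $D_b$ to $k'$ edges by a fixed rule, which adds only edges of
$\cl(W_b)$ unless the step fails. The process continues in either case.
\item[d)] For each unflagged unused port into $b$, reveal whether its
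edge lies in the new $D_b$, and flag it if so. Flag each unflagged used
port into $b$ independently with probability $(k'-k)/(n-k)$.
\end{enumerate}

If no step fails, the actual decoder recovers all edges in the sets $D_b$
and $W_b$, and the edges of all flagged or used ports. This follows by
induction on the steps. The second decoding rule recovers the edges of
the pivots. Every newly marked edge is one of these or lies in $D_b$. The
first rule then recovers $\cl(W_b)$.

\emph{3) The law of the process.} Between steps, given everything
revealed and drawn so far, the edges of the unflagged unused ports are
independent, and each is uniform on the complement of the set $D_b$ of
its block. Indeed, activity is never lost, so a pivot has not been used
before. The pivots are selected from revealed information, and the new
$D_b$ is chosen without looking at the remaining hidden edges. So each
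step preserves this property. It has two consequences.

First, in d) every unflagged port into $b$, used or not, is flagged
independently with the deterministic probability $(k'-k)/(n-k)$. Hence,
given the positions and the blocks, the history of the flags has the
following law: each port receives an independent uniform label in
$\{1,\ldots,n_s\}$, and is flagged when $k_b$ reaches its label.

Second, given the past, the list in b) consists of independent uniform
edges outside $D_b$. So b) marks every edge of the block independently
with probability $1-e^{-(1-\eta)(a'-a)}$. Hence, after each step, $W_b$
contains each edge independently with probability $1-e^{-\lambda_b}$,
independently of $G_s$.

\emph{4) The probability that a step fails.} A timeslot contains at most
one pivot, because the other ports of the same packet are flagged. By the
first consequence, $Q$ is therefore a sum of independent indicators. A
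port into $b$ is unflagged with probability $(n-k)/n$, independently of
its present and past activity. By Lemma~\ref{lem:grad} ii), the expected
number of active ports into $b$ is now at least $na'$. At the beginning
of the previous step on $b$, if any, it was exactly $na$, since
$a<d/3$. Thus $\E Q\geq\mu$. Also $n-k\geq\delta n-1\geq\delta n/2$, so
$\mu\geq\delta\eta n/2$. Comparing $Q$ and $Q'$ with $(1-\eta/2)\mu$ by
the Chernoff bounds, we get
\[
  \Pr\{Q'>Q\}\leq2e^{-\eta^2\mu/8}\leq2e^{-\delta\eta^3n/16}.
\]

After the step $\lambda_b\geq\eta/2$, so $1-f(\lambda_b)\geq\eta/2$ by
\eqref{eq:flow}. Take $\zeta=(\delta\eta/16)^{3/2}$ in
Lemma~\ref{lem:core}, so that $8\zeta^{2/3}\leq\delta(1-f(\lambda_b))$.
Allowing for the conditioning on $G_s$, we obtain
\[
  \Pr\{|\cl(W_b)|<k'\}\leq12e^{-n(\delta\eta/16)^3}.
\]
So the probability that some step fails is at most
\[
  \frac{14Lmd}{3\eta}\exp\Bigl(-(\delta\eta/16)^3\min_sn_s\Bigr),
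\]
which is at most $P_1$ by \eqref{eq:par}, for suitable $c_2$ and $c_3$.
If no step fails, then by \eqref{eq:final} at most
$\delta mn_s\leq\epsilon K_s$ edges of user $s$ remain unrecovered. This
proves i).

\emph{5) Complete recovery.} If no step fails and $G_s-Z_s-W_b$ is a
forest at the end, the first rule recovers all of block $b$. Every cycle
of $G_s-Z_s$ is longer than $h_s$. By \eqref{eq:final},
$2e^{-\lambda_b}\leq2^{-\kappa}$, and $\kappa\geq0.41$. By
\eqref{eq:cycles} and the independence of $W_b$ and $G_s$, the
probability that $G_s-Z_s-W_b$ contains a cycle is at most
\[
  2\sum_{k>h_s}0.6\,(2e^{-\lambda_b})^k
  \leq5\cdot2^{-\kappa(h_s+1)}
  \leq5\Bigl(\frac{8}{\eta n_s}\Bigr)^{\kappa}.
\]
The sum over the $Lm$ blocks is at most $P_2$ for suitable $c_2$. This
proves ii).
\end{IEEEproof}

\subsection{Threshold Saturation}

It remains to prove Lemma~\ref{lem:sat}. We first bound the area under
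the precode curve.

\begin{lemma}
For $0\leq x\leq1$ and $d\geq3$,
\begin{equation}\label{eq:area}
  \int_0^x\varphi(y)\,dy\leq\frac{u(x)}{3}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
It suffices to take $d=3$. Write $x=p^2(2-p)$ with $p\in[0,1]$, and
$t=1-p$. Then $\varphi(x)=\ln(1+t)$ and $1-x=t(1+pt)$. Integration by
parts gives $\int_0^x\varphi=x\ln(1+t)+p^3/3$. Since $\ln(1+t)\leq t$,
\[
  1-3\int_0^x\varphi\geq1-p^3-3p^2(2-p)t=t^3(1+3p).
\]
Finally, $1+3p-(1+pt)^3=p^3\bigl(3(1+t)-t^3\bigr)\geq0$, so the right
side is at least $(1-x)^3$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:sat}]
Let $X_{s,i}=\max_{k\leq i}\xi_{s,k}$. This profile is nondecreasing in
$i$, vanishes for $i\leq0$, and equals a constant vector $X^*$ for
$i\geq m$. Put $u_s=u(X^*_s)$, so that $X_s^*\leq u_s$.

If $X_{s,i}>X_{s,i-1}$, then $X_{s,i}=\xi_{s,i}>0$. Since $X\geq\xi$,
Lemma~\ref{lem:grad} i) and \eqref{eq:stuck} give
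\[
  (1-\eta)^2\Lambda_{s,i}(X)\leq\varphi(X_{s,i})+\eta .
\]
Multiply by $n_s(X_{s,i}-X_{s,i-1})$, and sum over $s$ and
$1\leq i\leq m$. On the left, exchange the sums over $i$ and $j$. On the
right, use that $\varphi$ is decreasing. This yields
\begin{equation}\label{eq:sum}
  \frac{(1-\eta)^2}{m'}\,I
  \leq\sum_sn_s\Bigl(\int_0^{X_s^*}\varphi+\eta X_s^*\Bigr)
  \leq\frac{1+3\eta}{(1-\eta)^2m}\sum_sK_su_s,
\end{equation}
where the last step uses \eqref{eq:area} and \eqref{eq:par}, and
\[
  I=\sum_{j=1}^{m'}\sum_s(\bar X_{s,j}-\bar X_{s,j-1})\,
  \partial_sF(\bar X_j).
\]

The sum $I$ is a Riemann sum for the integral of $\nabla F$ along a
monotone path from $\bar X_0=0$ to $\bar X_{m'}=X^*$. As $\nabla F$ is
nonincreasing,
\[
  F(\bar X_j)-F(\bar X_{j-1})
  \leq\sum_s(\bar X_{s,j}-\bar X_{s,j-1})\,\partial_sF(\bar X_{j-1}).
\]
Sum over $j$, and use $F(0)=0$ and
$0\leq\bar X_{s,j}-\bar X_{s,j-1}\leq X_s^*/w$. We get
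\[
  F(X^*)-I\leq\sum_s\frac{X_s^*}{w}\sum_{j=1}^{m'}
  \bigl(\partial_sF(\bar X_{j-1})-\partial_sF(\bar X_j)\bigr)
  \leq\frac dw\sum_su_s\,\rho(\{s\}).
\]
Since $\rho(S)\geq\rho(\{s\})$ whenever $s\in S$, each term
$u_s\rho(\{s\})$ is at most $F(X^*)$. As $dL/w\leq\eta$, it follows that
$I\geq(1-\eta)F(X^*)$.

Now apply \eqref{eq:hyp} to the random set $S(X^*)$:
\[
  F(X^*)=\E\,\rho(S(X^*))\geq(1+\epsilon)\,\E\,K(S(X^*))
  =(1+\epsilon)\sum_sK_su_s .
\]
If $X^*\neq0$, we can substitute this in \eqref{eq:sum} and cancel
$\sum_sK_su_s$. With $m'\leq(1+\eta)m$ and $\eta\leq1/100$, this gives
\[
  1+\epsilon\leq\frac{(1+\eta)(1+3\eta)}{(1-\eta)^5}
  \leq\frac1{1-9\eta}<1+10\eta=1+\epsilon,
\]
a contradiction. Hence $X^*=0$, and so $\xi=0$.
\end{IEEEproof}

\section{Concluding Remarks}

Batched BP decoding achieves the capacity region of every linear
multiple-access channel, with one family of encoders of degree three. The
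users need to share only the code parameters and the window positions.
The exponents and constants in Theorem~\ref{the:main} are not optimized,
and the bounds are useful only for very long messages. We make no claim
about short ones. It would be interesting to find the smallest overhead
that is possible at constant degree, and to decide whether the common
positions can be dispensed with.

\appendix[Proof of Lemma~\ref{lem:core}]

We follow the continuous-time method of \cite{JL07}, with the treatment
of percolation from \cite{Janson09}. We use the
Dvoretzky--Kiefer--Wolfowitz (DKW) inequality \cite{Massart90}: the
empirical distribution function of $k$ independent, identically
distributed real variables is uniformly within $\zeta$ of the true one,
except with probability $2e^{-2k\zeta^2}$.

Declare each half-edge \emph{cut} independently with probability
$1-e^{-\lambda/2}$, and let $W$ consist of the edges with at least one
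cut half. This gives $W$ the required law. Give each half-edge an
independent exponential clock of rate one. Call a remaining half-edge
\emph{light} if it is cut, or if it is the only remaining uncut half-edge
at its vertex.

Generate the pairing as follows. While a light half-edge remains, remove
one. Then wait until the clock of a remaining half-edge rings, remove
that half-edge too, and pair the two. Let $\tau$ be the time at which
this stops, and let $2R$ half-edges remain. Pair these uniformly. Every
partner is uniform among the remaining half-edges, so the resulting graph
follows the configuration model and is independent of the cuts.

No edge of the $2$-core of $G-W$ is removed. Otherwise the first such
edge would have a light half, although its halves are uncut and each
shares its vertex with another remaining half-edge of the core. Hence
$|\cl(W)|\geq n-R$. We bound $R$ in terms of $y=e^{-\lambda/2-\tau}$.

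\emph{Upper bound.} Let the lifetime of a half-edge be its clock if it is
uncut, and zero otherwise. Let $B(t)$ count the half-edges of lifetime
greater than $t$ at vertices with at least two such half-edges. Then
$2R\leq B(\tau)$. Now $B(t)$ is twice the number of vertices whose median
lifetime exceeds $t$, plus the number whose least lifetime exceeds $t$.
With $z=e^{-\lambda/2-t}$, these events have probabilities $3z^2-2z^3$
and $z^3$. Apply the DKW inequality to both counts over the $2n/3$
vertices. Except with probability $4e^{-n\zeta^2}$, we have
$B(t)\leq2n(z^2(2-z)+\zeta)$ for all $t\geq0$. In particular,
\begin{equation}\label{eq:upper}
  R/n\leq y^2(2-y)+\zeta .
\end{equation}

\emph{Lower bound.} When $2k$ half-edges remain and a light one is
removed, the waiting time $T_k$ is exponential of rate $2k-1$,
independently of the past. For $k\leq R$, define $T_k$ by fresh
independent variables of the same rates. The variables
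$T_k(2k-1)/(2k)$, for $k=n,\ldots,1$, are distributed as the successive
gaps between $n$ independent exponential lifetimes of rate two. Since
$\tau=\sum_{k>R}T_k$, at most $R$ of these lifetimes exceed $\tau$. By
the DKW inequality, except with probability $2e^{-2n\zeta^2}$,
\begin{equation}\label{eq:lower}
  R/n\geq e^{-2\tau}-\zeta=y^2e^\lambda-\zeta .
\end{equation}

Let $p$ be as in \eqref{eq:f}. Together, \eqref{eq:upper} and
\eqref{eq:lower} give $y^2(y-p)\leq2\zeta$. The function $z^2(2-z)$ is
increasing on $[0,1]$, with derivative at most $4z$. If $y\leq p$, then
$R/n\leq f(\lambda)+\zeta$. If $y>p$, then
\[
  y^2(2-y)-f(\lambda)\leq4y(y-p)
  \leq4\bigl(y^2(y-p)\bigr)^{2/3}\leq4(2\zeta)^{2/3}.
\]
In both cases $R/n\leq f(\lambda)+8\zeta^{2/3}$, which proves the lemma.

\begin{thebibliography}{99}

\bibitem{Zhang06}
S.~Zhang, S.~C. Liew, and P.~P. Lam, ``Hot topic: Physical-layer network
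coding,'' in \emph{Proc. ACM MobiCom}, 2006.

\bibitem{Nazer11}
B.~Nazer and M.~Gastpar, ``Compute-and-forward: Harnessing interference
through structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57,
no.~10, pp. 6463--6486, 2011.

\bibitem{Lu14}
L.~Lu, L.~You, and S.~C. Liew, ``Network-coded multiple access,''
arXiv:1307.1514.

\bibitem{YLYC}
S.~Yang, S.~C. Liew, L.~You, and Y.~Chen, ``Linearly-coupled fountain
codes,'' arXiv:1410.2757, 2014.

\bibitem{Luby02}
M.~Luby, ``LT codes,'' in \emph{Proc. 43rd IEEE Symp. Foundations of
Computer Science}, 2002.

\bibitem{KRU11}
S.~Kudekar, T.~J. Richardson, and R.~L. Urbanke, ``Threshold saturation
via spatial coupling: Why convolutional LDPC ensembles perform so well
over the BEC,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~2,
pp. 803--834, 2011.

\bibitem{AU11}
V.~Aref and R.~Urbanke, ``Universal rateless codes from coupled LT
codes,'' in \emph{Proc. IEEE Information Theory Workshop}, 2011.

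\bibitem{SKS14}
K.~Sakata, K.~Kasai, and K.~Sakaniwa, ``Spatially-coupled precoded
rateless codes with bounded degree achieve the capacity of BEC under BP
decoding,'' in \emph{Proc. IEEE ISIT}, 2014, arXiv:1401.7288.

\bibitem{Kasai26}
K.~Kasai, ``Spatially coupled MacKay--Neal codes achieve capacity on BMS
channels at fixed degrees,'' arXiv:2609.15526, 2026.

\bibitem{Shok06}
A.~Shokrollahi, ``Raptor codes,'' \emph{IEEE Trans. Inf. Theory},
vol.~52, no.~6, pp. 2551--2567, 2006.

\bibitem{KK11}
S.~Kudekar and K.~Kasai, ``Spatially coupled codes over the multiple
access channel,'' arXiv:1102.2856, 2011.

\bibitem{YJNP12}
A.~Yedla, Y.-Y. Jian, P.~S. Nguyen, and H.~D. Pfister, ``A simple proof
of threshold saturation for coupled vector recursions,'' arXiv:1208.4080,
2012.

\bibitem{JL07}
S.~Janson and M.~J. Luczak, ``A simple solution to the $k$-core
problem,'' \emph{Random Structures \& Algorithms}, vol.~30, pp. 50--62,
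2007.

\bibitem{Janson09}
S.~Janson, ``On percolation in random graphs with given vertex degrees,''
\emph{Electron. J. Probab.}, vol.~14, pp. 86--118, 2009.

\bibitem{YY14}
S.~Yang and R.~W. Yeung, ``Batched sparse codes,'' arXiv:1206.5365.

\bibitem{Massart90}
P.~Massart, ``The tight constant in the Dvoretzky--Kiefer--Wolfowitz
inequality,'' \emph{Ann. Probab.}, vol.~18, no.~3, pp. 1269--1283, 1990.

\end{thebibliography}
\end{document}
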